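\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{{\mathbf m}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\pen}{{\rm pen}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Adaptive drift estimation without chaining]{Adaptive Drift Estimation with an Explanatory Process: a Proof without Chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Comte and Marie stated an oracle inequality for a penalized least squares estimator of the drift of $dX_t=(a(X_t)+b(Y_t))dt+\sigma(X_t)dW_1(t)$, computed from independent copies of $(X,Y)$. We give a short proof of it, with the explicit penalty constant $\kappa_0=23$. The sample is split into two parts, and the exponential martingale of each part is integrated against a Gaussian weight built from the other. This single Gaussian integral replaces the chaining argument, the fourth moment estimates and the localization of the random collection of models. When the bases are not supported by the whole line, the original argument tacitly uses an orthogonality relation. We make it explicit and show that the inequality can fail without it.
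\end{abstract}
\maketitle
\noindent
{\bf MSC2020 subject classifications:} 62G05; 60H10; 60G44.\\
{\bf Keywords:} Drift estimation; Model selection; Method of mixtures; Self-normalized martingales.

\section{Introduction}
Consider two independent Brownian motions $W_1$ and $W_2$ on $[0,T]$, a continuous process $Y$ adapted to the filtration of $W_2$, and the solution $X$ of
\begin{equation}\label{sde}
X_t=x_0+\int_0^t(a(X_s)+b(Y_s))ds+\int_0^t\sigma(X_s)dW_1(s)\ ;\ t\in[0,T].
\end{equation}
The following conditions are in force throughout.

\begin{assumption}\label{model}
The functions $a$, $b$ and $\sigma$ are Lipschitz continuous, $0<\|\sigma\|_\infty<\infty$, and $\E(\sup_{t\leqslant T}Y_t^2)<\infty$.
\end{assumption}

They are weaker than the standing Assumptions 1.1, 2.2 and 2.3 of Comte and Marie \cite{CM25}, who introduced this model. These authors estimate $(a,b)$ from $N$ independent copies of $(X,Y)$ by projection least squares, and select the two dimensions by penalization in a random collection of models. Their main result, Theorem 3.11, says that the selected estimator balances bias and variance. Our purpose is to prove it in a simpler way.

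The only earlier proof we know of is that of \cite{CM25}, Section B.6, which follows the scheme used for $b=0$ by Comte and Genon-Catalot \cite{CGC20}. The random collection is enclosed between two deterministic ones, a step for which Huang is credited. The empirical and theoretical norms are then compared on sums of two models, and the noise is bounded on the unit balls of these sums by covering and chaining. This last part is imported from Marie \cite{MARIE25}, and the technique goes back to Baraud et al. \cite{BCV01}. Finally, the exceptional event is treated with Lagrangian formulas for the estimator and with fourth moment bounds.

We replace these arguments by one exponential inequality, Proposition \ref{offset}. It involves only the empirical norm, and it holds on the whole event where a model belongs to the random collection. So each model is handled alone, and the noise produces no exceptional event. Two outside facts are used: an exponential local martingale has expectation at most $1$, and the trace inequality (\ref{lieb}), which underlies the matrix Chernoff bound already needed in \cite{CM25}.

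The ingredients have a history. Integrating exponential martingales over their parameter is the method of mixtures of Robbins and Siegmund \cite{RS70}, developed by de la Pe\~na et al. \cite{PKL04} and Abbasi-Yadkori et al. \cite{APS11}. See Tu et al. \cite{TFS22} for self-normalized bounds with independent trajectories. The Gaussian weight is usually deterministic, which introduces a regularization matrix, and Chen et al. \cite{CQRZ26} show that one cannot dispense with it for general vector martingales. Letting each half of the sample provide the weight for the other half is the ``informed prior'' device of PAC-Bayesian theory (see Mhammedi et al. \cite{MGG19}). The supremum we bound is an offset complexity in the sense of Liang et al. \cite{LRS15} and Ziemann and Tu \cite{ZT22}. The fact that random subsampling preserves a Gram matrix with small leverages is familiar from sparsification (see Spielman and Srivastava \cite{SS11}). Our contribution is to combine these ideas in Proposition \ref{offset}, and to observe that the random collection of \cite{CM25} supplies the required bound on the leverages.

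Section \ref{prelim} states two probabilistic results, proved in Appendix \ref{appA}. Section \ref{stat} presents the estimator and its risk bound, proved in Appendix \ref{appB}.

\medskip\noindent
\textbf{Notations and basic definitions:}
\begin{itemize}
\item The Euclidean norm is $|\cdot|$, the transpose of $M$ is $M^*$, and $\preceq$ is the Loewner order. We set $\|M^{-1}\|_{\rm op}=\infty$ if $M$ is singular, and $\min\emptyset=\infty$.
\item $(W^i,X^i,Y^i)$, $i=1,\dots,N$, are independent copies of $(W,X,Y)$, where $W=(W_1,W_2)$ and $N\geqslant2$. A time $t_0\in[0,T)$ is fixed, and $T_0:=T-t_0$.
\item For $h,k:\R^2\to\R$,
\begin{align*}
\langle h,k\rangle_N&:=\frac1{NT_0}\sum_{i=1}^N\int_{t_0}^T(hk)(X_s^i,Y_s^i)ds,\\
\zeta_N(h)&:=\frac1{NT_0}\sum_{i=1}^N\int_{t_0}^Th(X_s^i,Y_s^i)\sigma(X_s^i)dW_1^i(s).
\end{align*}
Moreover, $\|h\|_N^2:=\langle h,h\rangle_N$ and $\|h\|_f^2:=\E(\|h\|_N^2)$. The letter $f$ refers to the time-averaged density of $(X,Y)$, whose existence is not needed here.
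\item A number $r\geqslant7$ is fixed, and
\[
\mathfrak c_r:=\frac{1-\log2}{1+r},\qquad \ell:=\frac{\mathfrak c_r}{\log N},\qquad v:=\frac{\|\sigma\|_\infty^2}{NT_0}.
\]
All that we use about $\ell$ is
\begin{equation}\label{ell}
1/\ell\geqslant26\log N>18.
\end{equation}
\end{itemize}

\section{Probabilistic preliminaries}\label{prelim}
The first result is a variant of the matrix Chernoff inequality of Tropp \cite{TROPP12}, with the same proof.

\begin{lemma}\label{chernoff}
Let $B_1,\dots,B_N$ be independent symmetric $d\times d$ random matrices with $0\preceq B_i\preceq\rho\,\Id$, where $\rho>0$, and let $B$ be their sum. For $t>0$, let $E$ be the event that some unit vector $x$ satisfies
\[
x^*\E(B)x\geqslant t\rho\quad\text{and}\quad|x^*Bx-x^*\E(B)x|>\tfrac12x^*\E(B)x.
\]
Then $\PP(E\mid B_i)\leqslant4de^{-t/10}$ for every $i$.
\end{lemma}

\noindent
The second one is the core of the paper.

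\begin{proposition}\label{offset}
Let $g:\R^2\to\R$ and $U:\R^2\to\R^d$ be measurable, with $\|g\|_f<\infty$ and $|U|^2\leqslant L$ for some $L>0$. Set $G:=(\langle U_j,U_k\rangle_N)_{j,k}$,
\[
\Lambda:=\Big\{G\succeq\frac L{\ell N}\Id\Big\}\quad\text{and}\quad
Z:=\sup_{\theta\in\R^d}\Big\{2|\zeta_N(\theta^*U-g)|-\frac12\|\theta^*U-g\|_N^2\Big\}.
\]
Then $\E(e^{Z/(16v)}\mathbf 1_\Lambda)\leqslant2^{d+2}$.
\end{proposition}

\noindent
The function $g$ need not belong to the span of the $U_j$'s, and the bound does not depend on it. This is why sums of two models never appear below.

\section{The adaptive projection least squares estimator}\label{stat}
\subsection{Definition of the estimator}
We recall the construction of \cite{CM25}, writing a couple $(\tau,\nu)$ as the function $(x,y)\mapsto\tau(x)+\nu(y)$.

Let $A_1,A_2$ be intervals and $A:=A_1\times A_2$. Let $(\varphi_j)_{j\geqslant1}$ and $(\psi_k)_{k\geqslant1}$ be orthonormal families of $\mathbb L^2(A_1)$ and $\mathbb L^2(A_2)$, extended by zero, the $\psi_k$'s being integrable. For $\m=(m_1,m_2)\in\{1,\dots,N\}^2$, set
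\begin{align*}
\Phi_\m(x,y)&:=(\varphi_1(x),\dots,\varphi_{m_1}(x),\psi_1(y),\dots,\psi_{m_2}(y))^*,\\
\Theta_\m&:=\Big\{\theta\in\R^{m_1+m_2}:\sum_{k=1}^{m_2}\theta_{m_1+k}\int_{A_2}\psi_k(y)dy=0\Big\}.
\end{align*}
The (nested) models are the spaces $\mathcal S_\m:=\{\theta^*\Phi_\m:\theta\in\Theta_\m\}$. Let $\widehat\Psi_\m$ be the Gram matrix of $\Phi_\m$ for $\langle\cdot,\cdot\rangle_N$, and $\Psi_\m:=\E(\widehat\Psi_\m)$. When $\widehat\Psi_\m$ is invertible, the contrast
\[
\gamma_N(h):=\|h\|_N^2-\frac2{NT_0}\sum_{i=1}^N\int_{t_0}^Th(X_s^i,Y_s^i)dX_s^i
\]
has a unique minimizer $\widehat g_\m$ on $\mathcal S_\m$. It is the estimator $(\widehat a_{m_1},\widehat b_{m_2})$ of \cite{CM25}.

\subsection{Model selection}
Consider
\[
\mathfrak L_\varphi(m_1):=\sup_{A_1}\sum_{j\leqslant m_1}\varphi_j^2,\quad
\mathfrak L_\psi(m_2):=\sup_{A_2}\sum_{k\leqslant m_2}\psi_k^2,\quad
L_\m:=\mathfrak L_\varphi(m_1)+\mathfrak L_\psi(m_2),
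\]
so that $|\Phi_\m|^2\leqslant L_\m$. Models with $L_\m=\infty$ are discarded. The collections of models are
\begin{align*}
\mathcal M_N&:=\{\m:L_\m(\|\Psi_\m^{-1}\|_{\rm op}\vee1)\leqslant\ell N/2\},\\
\widehat{\mathcal M}_N&:=\{\m:L_\m(\|\widehat\Psi_\m^{-1}\|_{\rm op}\vee1)\leqslant\ell N\},\\
\mathcal M_N^+&:=\{\m:L_\m(\|\Psi_\m^{-1}\|_{\rm op}\vee1)\leqslant3\ell N/2\}.
\end{align*}
The adaptive estimator is $\widehat g:=\widehat g_{\widehat\m}$, where
\[
\widehat\m\in\underset{\m\in\widehat{\mathcal M}_N}{\rm argmin}\,\{\gamma_N(\widehat g_\m)+\pen(\m)\}\quad\text{with}\quad\pen(\m):=\kappa v(m_1+m_2),
\]
and $\widehat g:=0$ if $\widehat{\mathcal M}_N$ is empty. The risk bound of \cite{CM25} also involves the event
\[
\Omega_N:=\bigcap_{\m\in\mathcal M_N^+}\Omega_\m,\quad\text{where}\quad
\Omega_\m:=\{\tfrac12\Psi_\m\preceq\widehat\Psi_\m\preceq\tfrac32\Psi_\m\}.
\]
Finally, let $\mu(x,y):=a(x)+b(y)$ be the drift, and let $g$ be the function to estimate.

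\begin{assumption}\label{target}
$\|g\|_f<\infty$ and, almost surely, $\langle\mu-g,h\rangle_N=0$ for every $\m$ and every $h\in\mathcal S_\m$.
\end{assumption}

\noindent
In \cite{CM25}, $g=(a,b)\mathbf 1_A$, and this orthogonality is taken for granted: it is equivalent to the decomposition of $\gamma_N$ in Step 1 of Section B.6 there. We come back to it in Section \ref{sectarget}.

\begin{theorem}\label{main}
Under Assumptions \ref{model} and \ref{target}, for every $\kappa\geqslant\kappa_0:=23$,
\begin{equation}\label{explicit}
\E(\|\widehat g-g\|_N^2)\leqslant\min_{\m\in\mathcal M_N}\Big\{3\min_{h\in\mathcal S_\m}\|h-g\|_f^2+4\pen(\m)\Big\}+104v+\frac{3\|g\|_f^2}N.
\end{equation}
Moreover, with a constant $\mathfrak c>0$ depending neither on $N$ nor on $\kappa$,
\begin{equation}\label{original}
\E(\|\widehat g-g\|_N^2)\leqslant\mathfrak c\Big(\min_{\m\in\mathcal M_N}\Big\{\E(\|\widehat g_\m-g\|_N^2\mathbf 1_{\Omega_N})+\kappa\frac{m_1+m_2}N\Big\}+\frac1N\Big).
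\end{equation}
\end{theorem}

\noindent
Inequality (\ref{original}) is Theorem 3.11 of \cite{CM25}, with the same estimator, collections, event $\Omega_N$ and range of $r$. Inequality (\ref{explicit}) is the usual bias-variance form. It takes the first two steps of the proof, and the third step only converts it into (\ref{original}). No fourth moment of the drift is used.

\subsection{About the function to estimate}\label{sectarget}
Under Assumption \ref{model}, Gronwall's lemma gives $\E(\sup_tX_t^2)<\infty$. So the $f$-norm is finite for $\mu$ and for
\[
\mu_A(x,y):=a(x)\mathbf 1_{A_1}(x)+b(y)\mathbf 1_{A_2}(y),
\]
which is the function denoted by $(a,b)\mathbf 1_A$ in \cite{CM25}. Theorem \ref{main} applies as follows.
\begin{enumerate}
\item It holds with $g=\mu$ for every $A$.
\item It holds with $g=\mu_A$ when $A=\R^2$ (Hermite bases), and more generally when $a$ and $b$ vanish outside $A_1$ and $A_2$.
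\item It holds with $g=\mu\mathbf 1_A$ for every $A$ if $\Phi_\m$ is replaced by $\Phi_\m\mathbf 1_A$, that is, if only the times at which $(X^i_s,Y^i_s)\in A$ are used. The proof is unchanged.
\item Without this replacement, for every $A$, item (1) and the triangle inequality give (\ref{original}) for $g=\mu_A$, with an additional term of order $\|\mu-\mu_A\|_f^2$.
\end{enumerate}
The last term cannot be omitted in general, because the values of $b$ outside $A_2$ affect the estimation of $a$. In other words, Assumption \ref{target} cannot be dropped from the statement.

\begin{example}\label{counter}
Take $x_0=0$, $t_0>0$, $a=0$, $\sigma=1$ and $Y=W_2$. Let $b$ be smooth, odd and nondecreasing, with $b=0$ on $[-1,1]$ and $b=1$ on $[2,\infty)$. Take the Hermite basis on $A_1=\R$, and $\psi_k(y)=\cos(k\pi y)$ on $A_2=[-1,1]$. Then $\mu_A=0$. For $g=\mu_A$ and any fixed $\kappa$ and $\mathfrak c$, the right-hand side of (\ref{original}) is $O(1/N)$, whereas its left-hand side does not tend to $0$.
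\end{example}

\appendix
\section{Proofs of the results of Section \ref{prelim}}\label{appA}
\subsection{Proof of Lemma \ref{chernoff}}
We use the following consequence of Lieb's concavity theorem (Tropp \cite{TROPP12}, Corollary 3.3). If $H$ is a fixed symmetric matrix and $M$ is a bounded symmetric random matrix, then
\begin{equation}\label{lieb}
\E(\Tr e^{H+M})\leqslant\Tr\exp(H+\log\E(e^M)).
\end{equation}
We may assume that $\rho=1$ and $i=1$. For $q\in\{1/2,3/2\}$, set
\[
C_j:=\log(q)B_j-(q-1)\E(B_j)\quad\text{and}\quad C:=C_1+\dots+C_N.
\]
Since $\log u\leqslant u-1$ on $(0,\infty)$ and $q^u-1\leqslant(q-1)u$ on $[0,1]$,
\[
\log\E(q^{B_j})\preceq\E(q^{B_j})-\Id\preceq(q-1)\E(B_j).
\]
As $\Tr\exp$ is nondecreasing, (\ref{lieb}) gives $\E(\Tr e^{H+C_j})\leqslant\Tr e^H$ for every $H$. Integrating $B_N,\dots,B_2$ in turn, and using $C_1\preceq\Id/2$, we get
\[
\E(\Tr e^C\mid B_1)\leqslant\Tr e^{C_1}\leqslant2d.
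\]
On $E$, for one of the two values of $q$,
\[
x^*Cx\geqslant(q\log q-q+1)x^*\E(B)x\geqslant t/10,
\]
and so $\Tr e^C\geqslant e^{t/10}$. Markov's inequality concludes.\qed

\subsection{Proof of Proposition \ref{offset}}
Set $u_\theta:=\theta^*U-g$, and let $Z^+$ be defined as $Z$ without the absolute value. It suffices to prove that $\E(e^{Z^+/(16v)}\mathbf 1_\Lambda)\leqslant2^{d+1}$, since the same argument applies to $-\zeta_N$.

For $I\subset\{1,\dots,N\}$, define $\zeta_I$, $\|\cdot\|_I$ and $G_I$ by restricting the sums to $i\in I$, keeping the factor $1/(NT_0)$. Write $J$ for the complement of $I$, and set
\begin{align*}
Z_I&:=\sup_\theta\{2\zeta_I(u_\theta)-\tfrac14\|u_\theta\|_N^2\},\\
\Lambda_I&:=\Lambda\cap\{G_I\succeq G/4\text{ and }G_J\succeq G/4\}.
\end{align*}
Then $Z^+\leqslant Z_I+Z_J$ and $\Lambda_I=\Lambda_J$.

\medskip\noindent
{\bf Step 1 (a fixed split).} If $Q$ is a polynomial of degree $2$ on $\R^d$ with quadratic part $-\theta^*K\theta$, and $K$ is positive definite, then
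\begin{equation}\label{gauss}
\int_{\R^d}e^{Q(\theta)}d\theta=\det(K/\pi)^{-1/2}e^{\max Q}.
\end{equation}
Consider
\[
\mathcal E(\theta):=\exp\Big(\frac{\zeta_I(u_\theta)}{4v}-\frac{\|u_\theta\|_I^2}{32v}\Big)
\quad\text{and}\quad
p(\theta):=\det\Big(\frac{G_J}{32\pi v}\Big)^{1/2}\exp\Big(-\frac{\|u_\theta\|_J^2}{32v}\Big).
\]
The variable $\zeta_I(u_\theta)$ is the terminal value of a continuous martingale starting from $0$, whose bracket is at most $v\|u_\theta\|_I^2$. Hence $\E(\mathcal E(\theta))\leqslant1$. Moreover, $\int p\leqslant1$: this follows from (\ref{gauss}) if $G_J$ is invertible, and $p=0$ otherwise. Since $\mathcal E$ and $p$ depend on disjoint sets of copies, they are independent, and by Tonelli's theorem,
\[
\E\Big(\int\mathcal E(\theta)p(\theta)d\theta\Big)=\int\E(\mathcal E(\theta))\E(p(\theta))d\theta\leqslant1.
\]
On the other hand, $\|\cdot\|_I^2+\|\cdot\|_J^2=\|\cdot\|_N^2$. So, on $\Lambda_I$, Equality (\ref{gauss}) gives
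\[
\int\mathcal E(\theta)p(\theta)d\theta=\Big(\frac{\det G_J}{\det G}\Big)^{1/2}e^{Z_I/(8v)}\geqslant2^{-d}e^{Z_I/(8v)}.
\]
Thus $\E(e^{Z_I/(8v)}\mathbf 1_{\Lambda_I})\leqslant2^d$. The same holds for $J$, and by the Cauchy-Schwarz inequality,
\begin{equation}\label{split}
\E(e^{Z^+/(16v)}\mathbf 1_{\Lambda_I})\leqslant2^d.
\end{equation}

\noindent
{\bf Step 2 (averaging over the splits).} Fix an outcome in $\Lambda$. The positive semidefinite matrices $H_i:=G^{-1/2}G_{\{i\}}G^{-1/2}$ sum to $\Id$, and
\[
\Tr H_i\leqslant\|G^{-1}\|_{\rm op}\Tr G_{\{i\}}\leqslant\frac{\ell N}L\cdot\frac LN=\ell.
\]
In particular, $H_i\preceq\ell\,\Id$ and $d\leqslant\ell N$. Draw $I$ uniformly among the subsets of $\{1,\dots,N\}$, and apply Lemma \ref{chernoff} to $B_i=\mathbf 1_{i\in I}H_i$, with $\rho=\ell$ and $t=1/(2\ell)$. The mean of $B$ is $\Id/2$. So, by (\ref{ell}), the relation $G/4\preceq G_I\preceq3G/4$ fails for a proportion of subsets at most
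\[
4de^{-1/(20\ell)}\leqslant4d/N\leqslant4\ell<1/2.
\]
Therefore $\mathbf 1_\Lambda\leqslant2\cdot2^{-N}\sum_I\mathbf 1_{\Lambda_I}$, and averaging (\ref{split}) over $I$ ends the proof.\qed

\section{Proofs of the results of Section \ref{stat}}\label{appB}
\subsection{Proof of Theorem \ref{main}}
For each $\m$, let the columns of $P_\m$ form an orthonormal basis of $\Theta_\m$, and set $U_\m:=P_\m^*\Phi_\m$. This vector has at most $m_1+m_2$ components, they span $\mathcal S_\m$, and $|U_\m|^2\leqslant L_\m$. Let $G_\m$, $\Lambda_\m$ and $Z_\m$ be associated with $(g,U_\m,L_\m)$ as in Proposition \ref{offset}. Since $G_\m=P_\m^*\widehat\Psi_\m P_\m$, the event $\Lambda_\m$ occurs whenever $\m\in\widehat{\mathcal M}_N$.

\medskip\noindent
{\bf Step 1 (a pathwise inequality).} Let $R$ be the maximum of $(Z_\m-\pen(\m))_+$ over $\widehat{\mathcal M}_N$, with $R=0$ if this set is empty. Since $e^{-\kappa/16}\leqslant1/4$, Proposition \ref{offset} gives
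\[
\E(e^{R/(16v)})\leqslant1+\sum_{m_1,m_2\geqslant1}2^{m_1+m_2+2}\,4^{-m_1-m_2}=5.
\]
By Jensen's inequality, $\E(R)\leqslant16v\log5\leqslant26v$.

By Equation (\ref{sde}) and Assumption \ref{target}, for $h$ in any model,
\[
\overline\gamma_N(h):=\gamma_N(h)+\|g\|_N^2+2\zeta_N(g)=\|h-g\|_N^2-2\zeta_N(h-g).
\]
Let $\m\in\widehat{\mathcal M}_N$ and $h\in\mathcal S_\m$. Using successively the definitions of $Z_{\widehat\m}$, $\widehat\m$ and $Z_\m$,
\begin{align*}
\tfrac12\|\widehat g-g\|_N^2&\leqslant\overline\gamma_N(\widehat g)+\pen(\widehat\m)+R\\
&\leqslant\overline\gamma_N(h)+\pen(\m)+R\leqslant\tfrac32\|h-g\|_N^2+2\pen(\m)+2R.
\end{align*}
That is,
\begin{equation}\label{path}
\|\widehat g-g\|_N^2\leqslant3\|h-g\|_N^2+4\pen(\m)+4R.
\end{equation}
If $\widehat{\mathcal M}_N$ is not empty, it contains $(1,1)$, because $L_{(1,1)}\leqslant L_\m$ and $\widehat\Psi_{(1,1)}$ is a principal submatrix of $\widehat\Psi_\m$. If it is empty, then $\widehat g=0$. So, taking $h=0$, we always have
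\begin{equation}\label{crude}
\|\widehat g-g\|_N^2\leqslant3\|g\|_N^2+4\pen(1,1)+4R.
\end{equation}

\noindent
{\bf Step 2 (proof of (\ref{explicit})).} For a deterministic function $u$, the $i$-th term of $\|u\|_N^2$ depends only on $W^i$. Hence, for any event $E$ and any $\delta>0$,
\begin{equation}\label{cond}
\PP(E\mid W^i)\leqslant\delta\ \text{ for all }i\quad\Longrightarrow\quad\E(\|u\|_N^2\mathbf 1_E)\leqslant\delta\|u\|_f^2.
\end{equation}
Let $\m\in\mathcal M_N$. Apply Lemma \ref{chernoff} to the $N$ terms of $\widehat\Psi_\m$, with $\rho=L_\m/N$ and $t=2/\ell$. Since $\Psi_\m\succeq t\rho\,\Id$, and by (\ref{ell}),
\[
\PP(\Omega_\m^c\mid W^i)\leqslant8N\cdot N^{-5}\leqslant1/N.
\]
On $\Omega_\m$ we have $\|\widehat\Psi_\m^{-1}\|_{\rm op}\leqslant2\|\Psi_\m^{-1}\|_{\rm op}$, and so $\m\in\widehat{\mathcal M}_N$. Let $g_\m$ be the orthogonal projection of $g$ on $\mathcal S_\m$ for $\|\cdot\|_f$. By (\ref{path}) on $\Omega_\m$ and (\ref{crude}) on $\Omega_\m^c$,
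\[
\|\widehat g-g\|_N^2\leqslant3\|g_\m-g\|_N^2+3\|g\|_N^2\mathbf 1_{\Omega_\m^c}+4\pen(\m)+4R.
\]
Taking expectations and using (\ref{cond}) gives (\ref{explicit}).

\medskip\noindent
{\bf Step 3 (proof of (\ref{original})).} First, there exists $N_0$ such that
\begin{equation}\label{half}
\PP(\Omega_N^c\mid W^i)\leqslant1/2\quad\text{for all $N\geqslant N_0$ and all $i$.}
\end{equation}
Indeed, group the models of $\mathcal M_N^+$ according to the integer parts of $\log_{3/2}\mathfrak L_\varphi(m_1)$ and $\log_{3/2}\mathfrak L_\psi(m_2)$. There are $O(\log^2N)$ groups, since $0<\mathfrak L_\varphi(1)\leqslant\mathfrak L_\varphi(m_1)\leqslant N$, and similarly for $\psi$. Let $\mathbf k$ be the coordinatewise maximum of a group. Every $\m$ in this group satisfies $L_{\mathbf k}\leqslant\frac32L_\m$, and so
\[
\Psi_\m\succeq\frac{2L_\m}{3\ell N}\Id\succeq t\rho\,\Id\quad\text{with}\quad\rho=\frac{L_{\mathbf k}}N\quad\text{and}\quad t=\frac4{9\ell}\geqslant11\log N.
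\]
Padding vectors with zeros, we see that all the events $\Omega_\m^c$ of the group lie in the event $E$ of Lemma \ref{chernoff} for $B=\widehat\Psi_{\mathbf k}$. Thus $\PP(\Omega_N^c\mid W^i)\leqslant8N^{-1/10}\cdot O(\log^2N)$, which proves (\ref{half}).

Now, let $N\geqslant N_0$ and $\m\in\mathcal M_N$. Set $w:=g-g_\m$ and $\xi:=(\langle w,U_{\m,j}\rangle_N)_j$. As in Cohen et al. \cite{CDL13}, we use that $\xi$ is the mean of $N$ independent vectors which are centered, by the definition of $g_\m$. Each has second moment at most $L_\m\|w\|_f^2$, so $\E(|\xi|^2)\leqslant L_\m\|w\|_f^2/N$. On $\Omega_N\subset\Omega_\m\subset\Lambda_\m$, writing $\widehat g_\m=g_\m+\theta^*U_\m$,
\[
\|\widehat g_\m-g\|_N^2=\|w\|_N^2-2\theta^*\xi+\theta^*G_\m\theta\geqslant\|w\|_N^2-\frac{\ell N}{L_\m}|\xi|^2.
\]
By (\ref{cond}), (\ref{half}) and (\ref{ell}),
\[
\E(\|\widehat g_\m-g\|_N^2\mathbf 1_{\Omega_N})\geqslant\Big(\frac12-\ell\Big)\|w\|_f^2\geqslant\frac49\min_{h\in\mathcal S_\m}\|h-g\|_f^2.
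\]
So (\ref{explicit}) implies (\ref{original}) for $N\geqslant N_0$. For $N<N_0$, (\ref{original}) follows from (\ref{crude}), because $\|g\|_f^2\leqslant N_0\|g\|_f^2/N$.\qed

\subsection{Details on Example \ref{counter}}
Given $W_2$, the variable $X_t$ is Gaussian with variance $t$. So $(X_t,Y_t)$ has a positive density bounded by $1/(2\pi t)$, the assumptions of \cite{CM25} hold, and every $\Psi_\m$ is invertible. Since the $\psi_k$'s have zero integral, the constraint is void, and
\[
-\gamma_N(\widehat g_\m)=\|\widehat g_\m\|_N^2=z_\m^*\widehat\Psi_\m^{-1}z_\m
\quad\text{with}\quad
z_\m:=\frac1{NT_0}\sum_{i=1}^N\int_{t_0}^T\Phi_\m(X_s^i,Y_s^i)dX_s^i.
\]
The processes $(X,Y)$ and $(-X,-Y)$ have the same law, and $\varphi_1,\psi_1$ are even. Hence $z_{(1,1)}$ is centered and $\E(|z_{(1,1)}|^2)=O(1/N)$. The model $(1,1)$ belongs to $\mathcal M_N$ for large $N$, and then $\widehat\Psi_{(1,1)}\succeq\Psi_{(1,1)}/2$ on $\Omega_N$. So the right-hand side of (\ref{original}) is $O(1/N)$.

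Next, the heat semigroup maps $b$ to odd increasing functions, so
\[
\E(X_tb(Y_t))=\int_0^t\E(b(Y_s)b(Y_t))ds>0.
\]
Thus the bounded integrable function $x\mapsto\int b(y)f(x,y)dy$ is not zero in $\mathbb L^2(\R)$. One of its Hermite coefficients is nonzero, so $\E(z_{(j,1)})\neq0$ for some $j$. By the law of large numbers, almost surely, $(j,1)\in\widehat{\mathcal M}_N$ for large $N$ and $\|\widehat g_{(j,1)}\|_N^2$ tends to a positive constant. The definition of $\widehat\m$ then gives $\|\widehat g\|_N^2\geqslant\|\widehat g_{(j,1)}\|_N^2-\pen(j,1)$. By Fatou's lemma, $\liminf_N\E(\|\widehat g\|_N^2)>0$.\qed

\end{document}
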